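# Holes in random point sets: leading constants and the largest hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-hole of a point set is a $k$-element subset in convex position whose convex hull contains no further point of the set. We prove a complementary theorem for the holes of $n$ uniform points in a convex body of $\mathbb R^d$, and use it to solve the three open problems posed by Balko, Scheucher and Valtr. The expected number of $k$-holes, divided by $n^d$, converges for all $d$ and $k$. In the plane the limits are the Taylor coefficients of $\cos^2(\frac\pi2\sqrt{1-8z})/(8\pi^2)$. For empty tetrahedra in a tetrahedron the limit is $\frac94+\frac{3\pi^2}{35}$. We also show that for every $d\ge3$ the size of the largest hole is asymptotic to $\binom d2\log n/\log\log n$ and is concentrated on two consecutive integers.

**MSC Classes:** Primary: 60D05, 52A22; Secondary: 52C10, 60G55, 60G70.

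## 1 Introduction

Erdős asked whether every large planar set in general position has a $k$-hole, and Horton [11] showed that the answer is negative for $k\ge7$. Random sets behave differently. Let $K\subset\mathbb R^d$ be a convex body of volume $1$, and draw $n$ independent uniform points from it. Write $N_k(n)$ for the number of $k$-holes and $M_n$ for the size of the largest hole.

Bárány and Füredi [6] proved that $\mathbb EN_{d+1}(n)=\Theta(n^d)$. Balko, Scheucher and Valtr [2, 3] extended this to every fixed $k\ge d+1$. The next object of study is therefore the leading constant
$$c_{d,k}(K):=\lim_{n\to\infty}n^{-d}\,\mathbb EN_k(n).$$
Reitzner and Temesvari [15] showed that it exists for $k=d+1$, and evaluated it in that case for planar bodies and for ellipsoids. In [3] it is shown that $c_{2,k}$ exists and does not depend on $K$, and that $c_{2,4}=10-2\pi^2/3$. That paper poses three open problems: to decide whether the limit always exists, to find $c_{2,k}$ for as many $k>4$ as possible, and to find $c_{3,4}$ for a tetrahedron.

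As for the largest hole, Balogh, González-Aguilar and Salazar [4] showed that $M_n$ has order $\log n/\log\log n$ in the plane. We know of no earlier determination of $M_n$ for $d\ge3$.

Our method comes from the work of Bonnet and Gordon [8] on degrees in $\beta$-Delaunay graphs, which builds on [7]. It has two ingredients. First, the region that a configuration requires to be empty has a homogeneous content. This gives a *complementary theorem* in the sense of Miles: the content is gamma distributed and independent of the shape. Second, many of the defining points can be deleted with little effect, and integrating out such a point compares consecutive sizes. Typical holes are nearly flat, so our scaling acts in the normal direction only. Large holes come in clusters, so our deletion step has to handle a whole cluster at once.

The results are the following.

- **The leading constant always exists** (Theorem 3.1). It has an integral representation, and the rescaled volume of a typical $k$-hole is asymptotically $\mathrm{Gamma}(k-d,1)$. Moreover $c_{d,k}(K)^{1/k}$ has order $k^{-2/(d-1)}$ (Corollary 5.4).
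- **All planar constants are explicit** (Theorem 4.1). For example, $c_{2,5}=56-16\pi^2/3$.
- **The constant of the tetrahedron** is $c_{3,4}=9/4+3\pi^2/35$ (Theorem 4.3).
- **The largest hole takes one of two values** with high probability, for every $d\ge3$ (Theorem 6.1).

Section 2 fixes notation. Section 3 contains the complementary theorem, from which Section 4 derives the exact constants. Section 5 gives bounds that are uniform in $k$, and Section 6 applies them to the largest hole. Section 7 raises two further questions.

## 2 Preliminaries and notation

Throughout, $d\ge2$ and $a:=2/(d-1)$. Positive constants $c,C$ may change from line to line and do not depend on $k$ or $n$. Volume is denoted by $|\cdot|$ and cardinality by $\#$. For a finite set $P$, let $[P]$ be its convex hull and $V(P):=|[P]|$. Let $\mathcal C$ be the family of finite sets in convex position. Thus $P\subset X$ is a **hole** of $X$ if $P\in\mathcal C$ and $[P]\cap X=P$. Subsets of holes are holes.

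Let $\nu_l$ be the measure on $l$-element subsets of $\mathbb R^d$ induced by $\frac1{l!}\,dx_1\cdots dx_l$. Put $W:=n^{1/d}K$, and let $\eta$ be a Poisson process of unit intensity on $W$. The Mecke equation [12, Theorem 4.4] states that, for $f\ge0$,
$$\mathbb E\sum_{P\subset\eta,\ \#P=l}f(P,\eta)=\int_{P\subset W}\mathbb Ef(P,\eta\cup P)\,\nu_l(dP).$$

For a compact convex set $D$ and $s\ge0$, put $D^s:=D+s(D-D)$. This set is monotone in $D$. If $\Delta$ is the vertex set of an $m$-simplex, let $\Sigma(\Delta)$ be the image of $[\Delta]$ under the homothety of ratio $-m$ about its centroid.

**Lemma 2.1.**

1. $|D^s|\le(1+(d+1)s)^d|D|$.
2. If $D\subset B$ are convex bodies, then $B\subset D^r$ with $r=d|B|/|D|$.
3. If a finite set $P$ affinely spans $\mathbb R^m$ and $\Delta\subset P$ spans an $m$-simplex of largest volume, then $P\subset\Sigma(\Delta)$.

*Proof.* For (1), place the centroid of $D$ at the origin, so that $-D\subset dD$.

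For (2), let $\ell_u$ be the length of a longest chord in direction $u$, and $w_u$ the $(d-1)$-volume of the projection along $u$. The Steiner symmetral of $B$ contains a double cone, so $\ell_u(B)w_u(B)\le d|B|$. Also $|D|\le\ell_u(D)w_u(B)$. Hence $\ell_u(B)\le r\ell_u(D)$ for all $u$, which means $B-B\subset r(D-D)$.

For (3), maximality forces all barycentric coordinates of the points of $P$ to be at most $1$. These inequalities define $\Sigma(\Delta)$. ∎

## 3 Complementary theorem

Fix $k\ge d+1$. A $d$-element subset of a finite set is its **base** if it spans a simplex of larger $(d-1)$-volume than every other $d$-element subset. Almost every $k$-set has a base. Singling it out is an idea from [6].

Consider tuples $y=(y_1,\dots,y_k)$ in which $y_1,\dots,y_d\in K$ span a hyperplane $H$ and $y_{d+1},\dots,y_k\in H$. Let $dy$ denote Lebesgue measure on $K$ in the first $d$ entries and on $H$ in the others. Let $u$ be the unit normal of $H$ oriented by $y_1,\dots,y_d$. For $h=(h_{d+1},\dots,h_k)\in\mathbb R^{k-d}$, set
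$$P(y,h):=\{y_1,\dots,y_d\}\cup\{y_i+h_iu:i>d\},\qquad \Phi(y,h):=V(P(y,h)).$$
Replacing $h$ by $th$ with $t>0$ applies an affine map to $P(y,h)$. This preserves convex position and multiplies $\Phi$ by $t$. We call $(y,h/\Phi(y,h))$ the **shape**, and define
$$\mathcal S:=\{(y,h): y\in K^k,\ \{y_1,\dots,y_d\}\text{ is the base of }\{y_1,\dots,y_k\},\ P(y,h)\in\mathcal C\}.$$

Each $k$-hole of the sample has $d!(k-d)!$ labellings with the base first. Each labelling writes it uniquely as $P(y,h/n)$, and then $\Phi(y,h)$ is $n$ times its volume. The law of the **typical $k$-hole** is the intensity measure of these pairs $(y,h)$, normalized to have mass $1$.

**Theorem 3.1 (Complementary theorem).** Let $d\ge2$ and $k\ge d+1$, and let $K$ be any convex body of volume $1$.

1. The limit $c_{d,k}(K)$ exists, and
$$c_{d,k}(K)=\frac1{d!(k-d)!}\int_{\mathcal S}e^{-\Phi}\,dh\,dy=\frac1{d!}\int_{\mathcal S}\mathbb 1\{\Phi<1\}\,dh\,dy.$$
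2. The typical $k$-hole converges in total variation as $n\to\infty$. Under the limit law, $\Phi$ is $\mathrm{Gamma}(k-d,1)$-distributed and independent of the shape.

*Proof.* The substitution $x_i=y_i+h_iu/n$, $i>d$, has Jacobian $n^{d-k}$. So $n^{-d}$ times the intensity measure has density
$$g_n(y,h)=\frac{n!}{(n-k)!\,n^k}\,\chi_n(y,h)\,\mathbb 1\{P(y,h)\in\mathcal C\}\Big(1-\frac{\Phi(y,h)}n\Big)^{n-k},$$
where $\chi_n$ indicates that $P(y,h/n)$ lies in $K$ and has base $\Delta:=\{y_1,\dots,y_d\}$. Let $w$ be the $(d-1)$-volume of $[\Delta]$.

For almost every $y$, the hyperplane $H$ meets the interior of $K$ and no $y_i$ lies on $\partial K$. Also, for almost every $y$, no other $d$-subset of $\{y_1,\dots,y_k\}$ spans volume exactly $w$. Indeed, such a subset contains some $y_i$ with $i>d$, and its signed volume is an affine function of $y_i$ that has a zero. Hence $g_n\to\mathbb 1_{\mathcal S}e^{-\Phi}$ almost everywhere.

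Suppose $\chi_n=1$. Projection onto $H$ does not increase $(d-1)$-volumes, so Lemma 2.1(3) puts every $y_i$ in $\Sigma(\Delta)$. This set has $(d-1)$-volume $(d-1)^{d-1}w$. Moreover $\Phi\ge w|h_i|/d$ for each $i>d$. For $n\ge2k$ we obtain
$$g_n\le\prod_{i>d}\mathbb 1\{y_i\in\Sigma(\Delta)\}\,e^{-w|h_i|/(2dk)}.$$
The right side has integral $(4dk(d-1)^{d-1})^{k-d}$, because $w$ cancels. By dominated convergence, $g_n\to\mathbb 1_{\mathcal S}e^{-\Phi}$ in $L^1$. This gives the first formula. The limit is positive by [3, Theorem 1], so convergence in total variation follows as well.

For a Borel set $E$ of shapes, let $m(E)$ be the measure of the part of $\mathcal S$ with shape in $E$ and $\Phi<1$. By scaling $h$, the part with shape in $E$ and $\Phi<t$ has measure $t^{k-d}m(E)$. Therefore, for Borel $B\subset(0,\infty)$,
$$\int_{\mathcal S}\mathbb 1\{\text{shape}\in E,\ \Phi\in B\}\,e^{-\Phi}\,dh\,dy=m(E)\int_B(k-d)t^{k-d-1}e^{-t}\,dt.$$
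The remaining claims follow. ∎

## 4 Exact constants

### 4.1 The plane

**Theorem 4.1.** For every planar convex body of area $1$,
$$\frac{z^2}2+\sum_{k\ge3}c_{2,k}z^k=\frac1{8\pi^2}\cos^2\Big(\frac\pi2\sqrt{1-8z}\Big).$$
Equivalently,
$$c_{2,k}=\frac{2^{k-2}}k\sum_{i=1}^{\lfloor k/2\rfloor}\frac{(-4\pi^2)^{i-1}}{(2i-1)!}\binom{2k-2i-1}{k-1}.$$

*Proof.* For $d=2$, the base condition in $\mathcal S$ says that $y_3,\dots,y_k$ lie between $y_1$ and $y_2$. They then lie in $K$ automatically. An area-preserving affine map sends $y_1,y_2$ to $(0,0),(1,0)$ and makes $u$ vertical. The points above the base and those below it satisfy separate convexity conditions, and their areas add. By Theorem 3.1,
$$c_{2,k}=\frac12\sum_{i+j=k-2}f_if_j.\tag{4.1}$$
Here $f_0=1$, and $f_j$ is the integral of $\exp(-\int_0^1g)$ over those $0<t_1<\dots<t_j<1$ and $h_1,\dots,h_j$ for which the piecewise linear function $g$ with $g(0)=g(1)=0$ and $g(t_i)=h_i$ is concave.

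Let $G(s,t):=\min(s,t)-st$, and let $b_i$ be the drop in slope of $g$ at $t_i$. Then
$$g=\sum_ib_iG(\cdot,t_i),\qquad \int_0^1g=\frac12\sum_ib_it_i(1-t_i).$$
Concavity means that all $b_i\ge0$. The map $b\mapsto h$ has Jacobian $\det[G(t_i,t_l)]>0$. Integrating out $b$ gives
$$f_j=\frac1{j!}\int_{(0,1)^j}\det[R(t_i,t_l)]\,dt,\qquad R(s,t):=\frac{2G(s,t)}{\sqrt{s(1-s)t(1-t)}}.$$
Thus $F(z):=\sum_jf_jz^j$ is the Fredholm determinant of the bounded symmetric kernel $R$.

Up to the factor $2$, this is the kernel of Anderson and Darling [1], whose spectrum we recall. Let $L_m$ be the Legendre polynomials and $\phi_m(t):=t(1-t)L_m'(2t-1)$ for $m\ge1$. Then $\phi_m$ vanishes at $0$ and $1$ and satisfies $-t(1-t)\phi_m''=m(m+1)\phi_m$. Since $G$ is the Dirichlet Green function of $-d^2/dt^2$, the function $\phi_m/\sqrt{t(1-t)}$ is an eigenfunction of $R$ with eigenvalue $\lambda_m=2/(m(m+1))$. These functions span a dense subspace of $L^2(0,1)$.

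The Hilbert–Carleman formula [17, Chapter 9] gives
$$F(z)=\exp\Big(z\int_0^1R(t,t)\,dt\Big)\prod_{m\ge1}(1+z\lambda_m)e^{-z\lambda_m}.$$
The exponentials cancel, as $R(t,t)=2=\sum_m\lambda_m$. Put $s=(1-\sqrt{1-8z})/2$, so that $2z=s(1-s)$. Then
$$F(z)=\prod_{m\ge1}\Big(1+\frac sm\Big)\Big(1-\frac s{m+1}\Big)=\frac{\sin\pi s}{\pi s(1-s)}.$$
By (4.1), the generating function is $z^2F(z)^2/2=\sin^2(\pi s)/(8\pi^2)$, as claimed.

Finally, expand $(1-\cos2\pi s)/(16\pi^2)$ in powers of $s$. Lagrange inversion for $s=2z/(1-s)$ shows that the coefficient of $z^k$ in $s^{2i}$ is $2^k\frac{2i}k\binom{2k-2i-1}{k-1}$ for $2i\le k$. This gives the second formula. ∎

**Remark 4.2.** The formula returns the known values $c_{2,3}=2$ and $c_{2,4}=10-2\pi^2/3\approx3.420$. The next two are
$$c_{2,5}=56-\tfrac{16}3\pi^2\approx3.362,\qquad c_{2,6}=336-\tfrac{112}3\pi^2+\tfrac{16}{45}\pi^4\approx2.169.$$
So $c_{2,4}\ne c_{2,5}$, which rules out a possibility raised in [3]. The rough simulated values reported there are $3.4$ for $k=5$ and $3$ for $k=6$; the second is too large. As a check, setting $z=-1$ gives $\sum_{k\ge3}(-1)^{k+1}c_{2,k}=1/2$. This agrees with the deterministic identity $\sum_{k\ge3}(-1)^{k+1}N_k(n)=\binom{n-1}2$, see [13].

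### 4.2 The tetrahedron

**Theorem 4.3.** If $K$ is a tetrahedron of volume $1$, then
$$c_{3,4}(K)=\frac94+\frac{3\pi^2}{35}\approx3.09597.$$

This answers [3, Problem 1]. The simulations in that paper gave the interval $[3.095,3.097]$.

*Proof.* Write planes as $H=\{x:\langle u,x\rangle=p\}$, with $u$ in a hemisphere and $p\in\mathbb R$, and let $dH=du\,dp$. In Theorem 3.1 we have $\Phi=w|h|/3$, where $w$ is the area of the base, so $\int e^{-\Phi}dh=6/w$. By the Blaschke–Petkantschin formula [16, Section 7.2], $dy_1dy_2dy_3$ equals $2w\,dH$ times Lebesgue measure on $H^3$. By symmetry, the base condition holds on a quarter of $(K\cap H)^4$. Hence, compare [15],
$$c_{3,4}(K)=\frac12\int\operatorname{area}(K\cap H)^4\,dH.$$

Let $t\in\mathbb R^4$ list the values of $\langle u,\cdot\rangle-p$ at the vertices of $K$. The section area is the density at $0$ of this function of a uniform point. By the Curry–Schoenberg formula [10], it equals
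$$\psi(t)=3\sum_{i:\,t_i<0}\frac{t_i^2}{\prod_{j\ne i}(t_j-t_i)}.$$
The function $\psi^4$ is even and homogeneous of degree $-4$. Its integral over projective space against $\Omega=|\sum_i(-1)^it_i\bigwedge_{j\ne i}dt_j|$ can therefore be computed on any cross-section. The corresponding form in $(u,p)$ restricts to $dH$ on $|u|=1$, and the linear map $(u,p)\mapsto t$ has determinant $\pm6$. So $c_{3,4}(K)=\frac1{12}\int\psi^4\,\Omega$.

There are four regions in which $H$ cuts off one vertex. In the chart $t_1=-1$, each has integral $\int_{(0,\infty)^3}81\prod_{j=2}^4(1+t_j)^{-4}dt=3$.

There are three regions in which $H$ separates two vertices from two. For $t=(-1/\alpha,-1/\beta,1/\gamma,1/\delta)$ with $\alpha,\beta,\gamma,\delta>0$,
$$\psi=\frac{3\alpha\beta\gamma\delta(\alpha+\beta+\gamma+\delta)}{(\alpha+\gamma)(\alpha+\delta)(\beta+\gamma)(\beta+\delta)},$$
and this substitution multiplies $\Omega$ by $(\alpha\beta\gamma\delta)^{-2}$. Take the cross-section $\alpha+\beta+\gamma+\delta=1$, and put $x=\alpha+\gamma$ and $y=\alpha+\delta$. Then
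$$c_{3,4}(K)=1+\frac{81}4J,\qquad J:=\int\frac{(\alpha\beta\gamma\delta)^2}{(x(1-x)y(1-y))^4}\,d\alpha\,dx\,dy.$$

The exchanges $\alpha\leftrightarrow\beta$, $\gamma\leftrightarrow\delta$ and $(\alpha,\beta)\leftrightarrow(\gamma,\delta)$ generate the eight symmetries of the square of points $(x,y)$. We may thus restrict to $0<\alpha<x<y<1/2$ and multiply by $8$. With $q=y(1-y)$,
$$\int_0^x\big(\alpha(x-\alpha)(y-\alpha)(1-x-y+\alpha)\big)^2d\alpha=\frac{x^4}{1260}\big(42q^2x-q(42x^2-12x^3)+12x^3-9x^4+2x^5\big).$$
Set $y=\tau/(1+\tau)$ and $\ell=\log(1+\tau)$. The integrals over $(0,y)$ of $x$, of $42x^2-12x^3$ and of $12x^3-9x^4+2x^5$ against $(1-x)^{-4}dx$ are, respectively,
$$\frac{\tau^2}2+\frac{\tau^3}3,\qquad10\tau^3+6\tau^2-12\tau+12\ell,\qquad\frac53\tau^3-3\tau-\frac\tau{(1+\tau)^2}+4\ell.$$
Since $q=\tau/(1+\tau)^2$ and $dy=d\tau/(1+\tau)^2$, we get $J=\frac2{315}\int_0^1I(\tau)\,d\tau$, where
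$$I(\tau)=\frac{4(1+\tau)^3(1+\tau^3)}{\tau^4}\,\ell-\frac4{\tau^3}-\frac{10}{\tau^2}-\frac{22}{3\tau}+5+7\tau-\frac{23}3\tau^2-10\tau^3+\frac53\tau^5.$$
An antiderivative of $I(\tau)-8\ell/\tau$ is
$$\Big(\tfrac43(\tau^3-\tau^{-3})+6(\tau^2-\tau^{-2})+12(\tau-\tau^{-1})\Big)\ell+\frac4{3\tau^2}+\frac{16}{3\tau}-\frac73\tau+\frac76\tau^2-3\tau^3-\frac52\tau^4+\frac5{18}\tau^6.$$
It equals $5/18$ at $\tau=1$ and tends to $-85/9$ at $0$. Also $\int_0^1\ell\,d\tau/\tau=\pi^2/12$. Hence
$$c_{3,4}(K)=1+\frac9{70}\Big(\frac{175}{18}+\frac{2\pi^2}3\Big)=\frac94+\frac{3\pi^2}{35}.\qquad∎$$

## 5 Upper and lower bounds uniform in $k$

The first lemma is due to Bárány [5]. We include a short proof by the deletion argument of [14, 7, 8].

**Lemma 5.1.** For every $d$-simplex $\Sigma$ and $l\ge1$, we have $\nu_l\{Z\subset\Sigma:Z\in\mathcal C\}\le(C|\Sigma|\,l^{-1-a})^l$.

*Proof.* By affine invariance, fix $\Sigma$ with volume $1$. Let $p_l$ be the probability that $l$ uniform points of $\Sigma$ are in convex position. Let $l$ be large, and let $Z\subset\Sigma$ be an $l$-set in convex position. By [9], $[Z]$ contains a polytope with at most $l/(2d+2)$ vertices at Hausdorff distance at most $Cl^{-a}$ from it. By Carathéodory's theorem, this polytope lies in the hull of at most $l/2$ points of $Z$.

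Every other $x\in Z$ lies outside $[Z\setminus\{x\}]$ but within distance $Cl^{-a}$ of it. This shell has volume at most $Cl^{-a}$. By exchangeability, $p_l/2\le Cl^{-a}p_{l-1}$. Iterating gives $p_l\le C^l(l!)^{-a}$, and the measure in question is $p_l/l!$. ∎

Let $\mathcal D$ be a measurable family of $(d+1)$-sets, and let $l\ge d+1$. Choose a largest simplex $\Delta$ in $Z$ and apply Lemma 5.1 to $Z\setminus\Delta\subset\Sigma(\Delta)$. This gives
$$\nu_l\{Z\in\mathcal C:V(Z)\le v,\text{ all }(d+1)\text{-subsets of }Z\text{ lie in }\mathcal D\}\le C^ll^{-(1+a)l}v^{l-d-1}\nu_{d+1}(\mathcal D).\tag{5.1}$$

**Lemma 5.2.** For a Borel set $A$, a point $x$ and $v>0$,
$$\nu_{d+1}\{\Delta\subset A:V(\Delta)\le v\}\le C|A|^dv,\qquad\nu_{d+1}\{\Delta\subset A:V(\Delta\cup\{x\})\le v\}\le C|A|^{d-1}v^2.$$

*Proof.* We first claim that the $d$-sets $S\subset A$ with $V(S\cup\{x\})\le v$ have measure at most $C|A|^{d-1}v$. Take $x=0$. Label $S$ so that $z_1,\dots,z_{d-1}$ span a parallelotope of largest $(d-1)$-volume $w$. The projection of $z_d$ onto their span lies in $\sum_{i<d}[-1,1]z_i$, and its distance from the span is at most $d!v/w$. So $z_d$ is confined to a set of volume $2^dd!v$, which proves the claim.

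Integrating over $x\in A$ gives the first bound. For the second, let $S=\{z_1,\dots,z_d\}\subset\Delta$ maximize $V(S\cup\{0\})$. The remaining point lies in $\sum_{i\le d}[-1,1]z_i$, which has volume at most $2^dd!v$. ∎

Put $\mu_k:=n^dk^{-ak}$, and let $\Psi_k(v):=\nu_k\{P\subset W:P\in\mathcal C,\ V(P)\le v\}$.

**Theorem 5.3.** For $k\ge d+1$ and $v>0$, we have $\Psi_k(v)\le C^k\mu_kk^{-k}v^{k-d}$. If also $k\le cn$, then $\Psi_k(k)\ge c^k\mu_k$.

*Proof.* The upper bound follows from (5.1) and Lemma 5.2.

For the lower bound we place points in caps of an ellipsoid, as in [3]. Inscribe a regular simplex $\Delta_0$ in the unit ball $B$. Choose $k-d-1$ disjoint caps of $B$ that avoid its vertices and have height of order $k^{-a}$. Each has volume at least $ck^{-1-a}$. The vertices of $\Delta_0$, together with one point from each cap, are in convex position.

For an ordered $(d+1)$-tuple $\Delta$, let $g_\Delta$ be the affine map taking the vertices of $\Delta_0$ to $\Delta$. The tuples with $g_\Delta B\subset W$ and $k/2\le|g_\Delta B|\le k$ have Lebesgue measure at least $cn^dk$. To see this, take a ball in $W$ whose radius $\rho$ has order $n^{1/d}$. Since $B\subset d\Delta_0$, the inclusion holds whenever $\Delta$ lies in the concentric ball of radius $\rho/(2d+1)$. Let the first $d$ vertices range over balls of radius $c\rho$ around well-spread points deep inside it. The last vertex can then range over a prism above their hull, with volume of order $k$.

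Now choose one point in the image of each cap. The resulting $k$-tuples have measure at least $cn^dk(ck^{-a})^{k-d-1}$. A $k$-set arises from at most $k^{d+1}$ of them, since $\Delta$ determines the order of the other points. ∎

**Corollary 5.4.** $(ck^{-a})^k\le c_{d,k}(K)\le(Ck^{-a})^k$.

*Proof.* For fixed $k$, $\mathbb EN_k(n)$ is asymptotic to the $\nu_k$-integral of $(1-V(P)/n)^{n-k}$ over sets $P\subset W$ in convex position. For the lower bound, restrict to $V(P)\le k$. For the upper bound, dominate the integrand by $e^{-V(P)/2}$. Then apply Theorem 5.3. ∎

## 6 Concentration of the largest hole

**Theorem 6.1.** Let $d\ge3$. There are integers $k_n$ such that
$$\mathbb P(M_n\in\{k_n,k_n+1\})\to1,\qquad k_n=\binom d2\frac{\log n}{\log\log n-\log\log\log n+O(1)}.$$

**Remark 6.2 (Comparison with [8]).** There, a bound on ratios of expected counts is combined with a division into nearly independent cubes. This gives concentration of the maximal degree on $1+\lceil d/2\rceil$ values. Two things change here. Holes can stretch across the window, so we separate them by volume of overlap instead of distance. Also, one $(k+j)$-hole contains $\binom{k+j}j$ holes of size $k$, so we count clusters instead of holes.

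We first study the size $M$ of the largest hole of $\eta$. Call an integer sequence $k=k(n)$ **critical** if $\log\mu_k=O(k)$. Then $k(\log k+O(1))=\binom d2\log n$, so $k$ has the form stated in the theorem. In addition,
$$e^{O(k)}=n^{o(1)},\qquad k^{-ak}=n^{-d+o(1)}.$$
By the Mecke equation and Theorem 5.3, for $v\ge0$,
$$\mathbb E\#\{k\text{-holes of }\eta\text{ with volume}>v\}\le\int_v^\infty e^{-t}\Psi_k(t)\,dt\le C^k\mu_ke^{-v/2}.\tag{6.1}$$

### 6.1 Pairs of configurations

Fix a critical sequence $k$ and a constant $T\ge1$, and let $n$ be large. A $k$-set $P\subset W$ is **admissible** if $P\in\mathcal C$, $V(P)\le Tk$, and $V(S)\ge k^{-5d}$ for every $S\subset P$ with $\#S\ge k/(2d)$. Let $\mathcal F$ be the family of admissible sets. By Theorem 5.3,
$$\nu_k(\mathcal F)\le(CT)^k\mu_k=n^{o(1)}.\tag{6.2}$$
The **zone** of $P\in\mathcal F$ is $A(P):=[P]^r$ with $r=k^{6d}$. By Lemma 2.1, $|A(P)|\le k^{O(1)}$. Applying Lemma 2.1(2) to $[P\cap Q]\subset[Q]$ shows that
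$$P,Q\in\mathcal F,\quad\#(P\cap Q)\ge k/(2d)\quad\Longrightarrow\quad[Q]\subset A(P).\tag{6.3}$$

**Lemma 6.3.** The non-admissible $k$-sets $P\subset W$ with $P\in\mathcal C$ and $V(P)\le Tk$ have $\nu_k$-measure at most $n^{-c}$.

*Proof.* Let $q=\lceil k/(2d)\rceil$, and let $S\subset P$ be a $q$-set with $V(S)<k^{-5d}$. Let $\Delta$ be a largest simplex in $P$, and $\Delta'$ a largest simplex in $S\setminus\Delta$. Then $P$ consists of $\Delta$, the set $\Delta'\subset\Sigma(\Delta)$, a further $q-2d-2$ points in $\Sigma(\Delta')$, and $k-q$ points in $\Sigma(\Delta)$. By Lemma 5.2 the measure is at most
$$Cn^dk\cdot(Ck)^{d+1}\cdot(d^dk^{-5d})^{q-2d-2}\cdot\frac{(Ck)^{k-q}}{(k-q)!}=n^dk^{-5k/2}e^{O(k)}.$$
Since $a\le2$ and $k$ is critical, this is at most $k^{-k/2}e^{O(k)}\le n^{-c}$. ∎

Put $\gamma:=1/(2d+2)$, and let $0<\delta\le1/2$. We call a pair $P,Q\in\mathcal F$:

- **distant** if $P\cap A(Q)=Q\cap A(P)=\varnothing$ and $|A(P)\cap A(Q)|\le n^{-\gamma}$;
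- **$\delta$-close** if $\#(P\cap Q)\ge(1-\delta)k$;
- **$\delta$-bad** if it is neither distant nor $\delta$-close.

**Lemma 6.4.** Consider ordered pairs of admissible subsets of $\eta$.

1. For fixed $\delta$, the expected number of $\delta$-bad pairs is at most $n^{-c}$, with $c=c(\delta)>0$.
2. The expected number of $\frac12$-close pairs is at most $C_1^k\mu_k$, where $C_1\ge1$ depends only on $K$ and $T$.

*Proof.* By the Mecke equation, we integrate over $P\in\mathcal F$, sum over the $2^k$ choices of $S=P\cap Q$, and integrate over $Z=Q\setminus P$ against $\nu_l$, where $l=k-\#S$. By (6.2), the first two steps contribute at most $(CT)^k\mu_k=n^{o(1)}$. It remains to bound the measure of the possible sets $Z$.

Suppose $\#S\ge k/(2d)$. Then $Z\subset A(P)$ by (6.3). If $l\le d$, the measure is at most $k^{O(1)}$. Otherwise (5.1) bounds it by
$$C^ll^{-(1+a)l}(Tk)^l|A(P)|^{d+1}\le(CT)^kl^{-al}.$$
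This proves (2). For a $\delta$-bad pair we have $l>\delta k$, and the bound is at most $n^{-d\delta+o(1)}$.

Suppose now $\#S<k/(2d)$. Then the factor in front of $\nu_{d+1}(\mathcal D)$ in (5.1), with $v=Tk$, is at most $n^{-d+1/2+o(1)}$. If some $x\in P$ lies in $A(Q)$, then every $(d+1)$-set $\Delta\subset Z$ has $V(\Delta\cup\{x\})\le k^{O(1)}$. Lemma 5.2, summed over $x\in P$, gives $\nu_{d+1}(\mathcal D)\le n^{d-1+o(1)}$. These pairs therefore contribute at most $n^{-1/2+o(1)}$. By symmetry, so do the pairs with $Q\cap A(P)\ne\varnothing$.

In the remaining bad pairs, $S=\varnothing$ and $|A(P)\cap A(Q)|>n^{-\gamma}$. Lemma 2.1 gives $Q\subset A(P)^r$ with $r=n^{\gamma+o(1)}$, a set of volume at most $n^{d\gamma+o(1)}$. We can take $\nu_{d+1}(\mathcal D)\le n^{d(d+1)\gamma+o(1)}=n^{d/2+o(1)}$. Now (5.1) with $l=k$ bounds the contribution by $n^{-d/2+o(1)}$. ∎

For a constant $C_0>0$, let $k_-$ be the largest integer $k$ with $\mu_k\ge e^{C_0k}$, and $k_+$ the smallest with $\mu_k\le e^{-C_0k}$. The function $k^{-1}\log\mu_k=d\log n/k-a\log k$ is decreasing in $k$. Its increments are $o(1)$ when $k$ has order $\log n/\log\log n$. Hence every sequence in $[k_--1,k_++1]$ is critical.

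**Lemma 6.5.** If $C_0$ is large enough, then $\mathbb P(k_-\le M<k_+)\to1$.

*Proof.* The upper bound follows from (6.1) with $v=0$. For the lower bound, take $k=k_-$ and $T=1$, and let $N$ count the admissible holes. Theorem 5.3 and Lemma 6.3 give $\mathbb EN\ge c_1^k\mu_k$, with $c_1$ independent of $C_0$.

For a distant pair, $[P]\cup[Q]$ contains no further point with probability at most $\exp(-V(P)-V(Q)+n^{-\gamma})$. By Lemma 6.4,
$$\mathbb EN^2\le e^{n^{-\gamma}}(\mathbb EN)^2+C_1^k\mu_k+1.$$
If $e^{C_0}>C_1/c_1^2$, this is $(1+o(1))(\mathbb EN)^2$. Chebyshev's inequality gives $\mathbb P(N>0)\to1$. ∎

### 6.2 Counting clusters

Order the $k$-sets lexicographically. A **leader** of a finite configuration is an admissible hole that precedes every other admissible hole $\frac12$-close to it. By (6.3), whether $P$ is a leader depends only on the points in $A(P)$. Two different leaders are never $\frac12$-close. Let $Y$ be the number of leaders of $\eta$, and $\lambda:=\mathbb EY$. The next proof is a form of the Chen–Stein argument.

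**Lemma 6.6.** $\mathbb P(Y=0)=e^{-\lambda}+o(1)$.

*Proof.* For $P\in\mathcal F$, let $Y_P$ count the leaders of $\eta\setminus A(P)$ that are distant from $P$. The Mecke equation and independence give, for $t\in[0,1]$,
$$\mathbb E\sum_{P\text{ leader of }\eta}t^{Y_P}=\int_{\mathcal F}\mathbb P(P\text{ is a leader of }\eta\cup P)\,\mathbb Et^{Y_P}\,\nu_k(dP).\tag{6.4}$$

Suppose $P$ is a leader and $Y_P\ne Y-1$. Then there is an admissible $Q\subset\eta$ such that either the pair is $\frac12$-bad, or it is distant and $\eta$ meets $A(P)\cap A(Q)$. The expected number of such pairs is at most
$$\varepsilon_n:=n^{-c}+\nu_k(\mathcal F)^2n^{-\gamma}=o(1).$$
So the left side of (6.4) is within $\varepsilon_n$ of $\mathbb E[Yt^{Y-1}]$.

Next fix $P\in\mathcal F$, and suppose $Y_P\ne Y$. Then there is an admissible $Q\subset\eta$ such that either the pair is not distant, or it is distant and $\eta$ meets $A(P)\cap A(Q)$. The $\nu_k\otimes\nu_k$-measure of the non-distant pairs equals the expected number of disjoint bad pairs in $\eta$. So the right side of (6.4) is within $\varepsilon_n$ of $\lambda\,\mathbb Et^Y$.

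Thus $g(t):=\mathbb Et^Y$ satisfies $|g'-\lambda g|\le2\varepsilon_n$ on $[0,1]$. Integrating $(e^{-\lambda t}g(t))'$ over this interval gives $|e^{-\lambda}-g(0)|\le2\varepsilon_n$. ∎

### 6.3 Deleting a point from a cluster

In Lemma 5.1 the deleted point lay in a thin shell around the hull of the others. Now we need a single shell for all holes in a cluster. We take it around the Tukey depth region
$$D_m(Q):=\bigcap_{R\subset Q,\ \#R\le m}[Q\setminus R].$$

**Lemma 6.7.** For every $s>0$ there is $\varepsilon>0$ with the following property. If $Q\subset\mathbb R^d$ is a finite set in general position and $1\le m\le\varepsilon\#Q$, then at least half of the points of $Q$ lie in $D_m(Q)^s$.

*Proof.* Write $D=D_m(Q)$. A convex set $B$ disjoint from $D$ contains at most $(d+1)m$ points of $Q$. Otherwise any $d+1$ of the sets $[(Q\cap B)\setminus R]$ with $\#R\le m$ would intersect, and Helly's theorem would give a point of $B\cap D$.

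If $D$ had empty interior, it would lie in a hyperplane, and so $\#Q\le2(d+1)m+d$. This is impossible for small $\varepsilon$. By John's theorem and affine invariance, we may assume that $D$ contains the unit ball and lies in $[-d,d]^d$.

Cover the complement of this cube by $2d$ open half-spaces disjoint from it. Cut the cube into $L=L(d,s)$ cubes of diameter at most $s$. All but at most $(2d+L)(d+1)m$ points of $Q$ lie in a small cube that meets $D$, and hence lie in $D^s$. For small $\varepsilon$, there are at most $\#Q/2$ exceptions. ∎

By (6.1) and Lemma 6.3, we can choose $T$ so that all $k$-holes of $\eta$ are admissible with probability tending to $1$. Fix such a $T$.

**Lemma 6.8.** For each fixed $s\in(0,1)$, we have $\mathbb P(M>k)\le Cs\lambda+o(1)$, where $C$ does not depend on $s$.

*Proof.* Take $\varepsilon$ from Lemma 6.7, and set $\delta=\min(\varepsilon/3,1/4)$ and $m=\lfloor\delta k\rfloor$. Let $\mathcal G$ be the event that $\eta$ is in general position, all its $k$-holes are admissible, and it contains no $\delta$-bad pair. Then $\mathbb P(\mathcal G)\to1$. On $\mathcal G$, any two $\frac12$-close admissible subsets of $\eta$ are $\delta$-close. Since $\delta\le1/4$, being $\frac12$-close is then an equivalence relation on these subsets.

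Assume that $\mathcal G$ holds and $M>k$. Take a $(k+1)$-hole $Q$ and a point $x\in Q$. Then $Q\setminus\{x\}$ is an admissible hole of $\eta\setminus\{x\}$. Let $P$ be the first admissible hole of $\eta\setminus\{x\}$ in its class. It is a leader of $\eta\setminus\{x\}$, and
$$\#(P\setminus Q)\le m,\qquad\#(Q\setminus P)\le m+1.$$
These two inequalities give
$$D_{2m+1}(Q)\subset D_m(P)\subset[P\cap Q]\subset[Q\setminus\{x\}].$$
The last set does not contain $x$. By Lemma 6.7, at least $k/2$ choices of $x$ lie in $D_{2m+1}(Q)^s$. For each of them,
$$x\in U(P):=D_m(P)^s\setminus D_m(P).$$
Lemma 2.1(1) gives $|U(P)|\le CsV(P)\le CsTk$. Applying the Mecke equation to the point $x$,
$$\frac k2\,\mathbb P(\mathcal G,\ M>k)\le\mathbb E\sum_{x\in\eta}\ \sum_{P\text{ leader of }\eta\setminus\{x\}}\mathbb 1\{x\in U(P)\}\le\mathbb E\sum_{P\text{ leader of }\eta}|U(P)|\le CsTk\lambda.\qquad∎$$

*Proof of Theorem 6.1.* Let $k$ be critical, and note that $\lambda$ does not depend on $s$. Along a subsequence on which $\lambda\to\infty$, Lemma 6.6 gives $\mathbb P(M<k)\le\mathbb P(Y=0)\to0$. Along a subsequence on which $\lambda$ is bounded, Lemma 6.8 gives $\mathbb P(M>k)\to0$, since $s$ is arbitrary. Therefore
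$$\min\{\mathbb P(M<k),\ \mathbb P(M>k)\}\to0.\tag{6.5}$$

Let $\kappa$ be an integer median of $M$. By Lemma 6.5, the sequences $\kappa$ and $\kappa\pm1$ are critical. Applying (6.5) to $\kappa+1$ and $\kappa-1$ gives $\mathbb P(|M-\kappa|\le1)\to1$. Put $k_n=\kappa$ if $\mathbb P(M<\kappa)\le\mathbb P(M>\kappa)$, and $k_n=\kappa-1$ otherwise. Applying (6.5) to $\kappa$ gives $\mathbb P(M\in\{k_n,k_n+1\})\to1$.

It remains to pass to exactly $n$ points. Realize $\eta$ as the first $n'$ terms of an independent uniform sequence in $W$, where $n'$ is an independent Poisson variable of mean $n$. With probability tending to $1$, $|n'-n|\le n^{2/3}$. Condition on such a value of $n'$.

For a sample of size $j\in[n/2,2n]$ and $d+1\le k\le\lceil\log n\rceil$, the expected number of $k$-holes with volume above $v$ is at most
$$2^k\int_v^\infty e^{-t/3}\Psi_k(t)\,dt\le C^k\mu_ke^{-v/6}.$$
So with probability $1-o(1)$, uniformly in $j$, every hole has at most $\log n$ points and volume at most $\log^2n$.

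Compare the samples of sizes $n$ and $n'$, and in each take the lexicographically first largest hole. The hole of the smaller sample receives no added point, except with probability $o(1)+O(n^{-1/3}\log^2n)$. By exchangeability, the hole of the larger sample is a subset of the smaller sample, except with probability $o(1)+O(n^{-1/3}\log n)$. Hence $\mathbb P(M_n=M)\to1$. ∎

## 7 Open questions

**Extremal bodies.** Ellipsoids maximize $c_{d,d+1}$ by [15]. In dimension $3$, the bound $c_{3,4}(K)\ge3$ is proved in [3], and the tetrahedron gave the smallest value among the bodies simulated there. Theorem 4.3 suggests the sharp form of this bound.

**Conjecture 7.1.** Every convex body $K\subset\mathbb R^3$ of volume $1$ satisfies $c_{3,4}(K)\ge9/4+3\pi^2/35$.

**Location of the two values.** Theorem 6.1 locates $k_n$ only up to an additive error $O(\log n/(\log\log n)^2)$. The exact position is governed by the expected number $\lambda$ of clusters, which the proof never evaluates. Is there an integral formula for the asymptotics of $\lambda$, comparable to Theorem 3.1?
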